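\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\co}{\mathbb{C}}
\newcommand{\fw}{\mathcal{F}_W^p}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[Unicellularity of the backward shift]
{An elementary proof of the unicellularity \\
of the backward shift on Fock-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleman, Baranov, Belov and Hedenmalm proved that if the polynomials are
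dense in a Fock-type space of finite order, then its only nontrivial
backward shift invariant subspaces are the spaces $\pp_n$ of polynomials
of degree at most $n$. We give a direct proof, in which the monomials are
approximated by explicit difference quotients and convergence follows from
the maximum principle and dominated convergence. A second short argument
shows that the assumption of finite order is unnecessary. This also
recovers the theorem of the same authors for radial weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backward shift invariant subspaces}
Describing the invariant subspaces of the backward shift
\[
Lf(z)=\frac{f(z)-f(0)}{z}
\]
is a classical problem for spaces of analytic functions. In the Hardy
space, Beurling's theorem provides one such subspace for each inner
function. In spaces of entire functions there may be very few.

A subspace $\MM$ is called \emph{backward shift invariant} if it is closed
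and $L\MM\subset\MM$, and \emph{nontrivial} if it is neither $\{0\}$ nor
the whole space. When the space contains the set $\pp$ of all polynomials,
the spaces $\pp_n$ of polynomials of degree at most $n$ are invariant. If
there are no other nontrivial examples, then the invariant subspaces form
a chain, that is, $L$ is \emph{unicellular}.

\subsection{Weighted Fock-type spaces}
Let $1\le p<\infty$, and let $W$ be a positive measurable function on
$\co$ such that $W$ and $1/W$ are locally bounded. The Fock-type space
$\fw$ consists of the entire functions $f$ with
\[
\|f\|^p=\int_\co |f|^p\,W\,dm_2<\infty,
\]
where $m_2$ is area measure. It is a Banach space on which point
evaluations are continuous. It is \emph{of finite order} if all its
elements have finite order, and \emph{radial} if $W(z)$ depends only on
$|z|$.

\subsection{Main results}
On a radial space with $p=2$ the operator $L$ is a weighted shift, and its
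unicellularity follows from a theorem of Yakubovich \cite{ya}. General
weights and exponents were treated by Aleman, Baranov, Belov and
Hedenmalm, whose first main result \cite[Theorem~1.1]{abbh} is the
following. A recent application to integration operators is given in
\cite{av}.

\begin{theorem}\label{main1}
Suppose that $\fw$ is of finite order and that $\pp$ is a dense subset of
$\fw$. Then every nontrivial backward shift invariant subspace of $\fw$
equals $\pp_n$ for some $n\ge0$. In particular, $L$ is unicellular.
\end{theorem}

The only earlier proof known to us, that of \cite{abbh}, uses duality to
write each element of the subspace as a quotient of two Cauchy transforms.
It then applies two results from \cite{bbb}. One is an asymptotic formula
for Cauchy transforms off a set of zero density, derived from the weak
type estimates of Mattila and Melnikov \cite{mm}. The other is Borichev's
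Liouville theorem for functions of finite order that are bounded off such
a set; see \cite[Lemma~2.1]{bb} for a proof by harmonic measure estimates.

Our proof needs no duality, Cauchy transforms or exceptional sets. If $f$
is a transcendental element of the subspace, we check that
\[
\frac{z^n-\zeta^nf(z)/f(\zeta)}{1-z/\zeta}\longrightarrow z^n
\qquad\text{in }\fw
\]
as $\zeta\to\infty$ through suitable points of maximum modulus of $f$.
By induction, the subspace then contains every monomial. The whole
argument is in Section~\ref{s2}.

A different argument, given in Section~\ref{s3}, removes the growth
assumption.

\begin{theorem}\label{main2}
The conclusion of Theorem~\ref{main1} holds for every space $\fw$,
$1\le p<\infty$, of which $\pp$ is a dense subset.
\end{theorem}

\begin{corollary}\label{radial}
The same conclusion holds for every radial space $\fw$, $1\le p<\infty$,
that contains $\pp$.
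\end{corollary}

For $1<p<\infty$ the corollary is \cite[Theorem~1.2]{abbh}. Its proof
there is separate and considerably longer, and uses the M.~Riesz theorem
to construct a special representation of the functionals. For
Theorem~\ref{main2} we keep the duality argument of
\cite[Section~2]{abbh}, but replace the two results from \cite{bbb} by an
integration by parts. The results of \cite{abbh} on nearly invariant
subspaces are not considered here.

Below, $D(\zeta,r)$ is the open disc of radius $r$ about $\zeta$, the
total variation of a measure $\nu$ is $\|\nu\|$, and $\pp_{-1}=\{0\}$.

\section{Difference quotients and proof of Theorem \ref{main1}}\label{s2}

From now on $\pp\subset\fw$, and $\MM\ne\{0\}$ is a backward shift
invariant subspace. Put
\[
T_\zeta f(z)=\frac{f(z)-f(\zeta)}{z-\zeta},\qquad \zeta\in\co,
\]
so that $T_0=L$. We first recall a standard fact, which is also used in
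\cite{abbh}.

\begin{lemma}\label{res}
The operator $L$ has spectral radius zero, and $T_\zeta\MM\subset\MM$ for
all $\zeta\in\co$.
\end{lemma}

\begin{proof}
Since $|T_\zeta f|\le|f|+|f(\zeta)|$ off $D(\zeta,1)$, the operator
$T_\zeta$ maps $\fw$ into itself. It is bounded by the closed graph
theorem. The identities $T_\zeta-L=\zeta LT_\zeta=\zeta T_\zeta L$ show
that $I-\zeta L$ has the inverse $I+\zeta T_\zeta$ for every $\zeta$.
Hence $L$ has spectral radius zero, and
$T_\zeta=\sum_{k\ge0}\zeta^kL^{k+1}$ with convergence in norm.
\end{proof}

If $\MM$ contains a polynomial of degree $n$, then applying $L$ repeatedly
gives $\pp_n\subset\MM$. So if $\MM$ consists of polynomials, it either
equals some $\pp_n$ or contains $\pp$. When $\pp$ is dense, a closed
subspace containing $\pp$ is the whole space. By induction on $n\ge0$,
Theorems~\ref{main1} and~\ref{main2} therefore both reduce to the
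implication
\begin{equation}\label{step}
\MM\not\subset\pp,\quad \pp_{n-1}\subset\MM
\quad\Longrightarrow\quad z^n\in\MM.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $f\in\MM$ be transcendental and let $\pp_{n-1}\subset\MM$. Put
$M(r)=\max_{|z|\le r}|f(z)|$, and fix an integer $N\ge1$ with
$\log M(r)=O(r^N)$ as $r\to\infty$. As in Borel's classical growth lemma,
there are arbitrarily large $r$ such that
\begin{equation}\label{borel}
M(r+r^{-N})\le 2M(r).
\end{equation}
Otherwise, for every large integer $R$, going from $R$ to $2R$ in steps of
length $R^{-N}$ would give $M(2R)\ge 2^{R^{N+1}}M(R)$, contrary to the
choice of $N$.

Let $r\to\infty$ along a sequence satisfying \eqref{borel}. For each $r$
choose $\zeta$ with $|\zeta|=r$ and $|f(\zeta)|=M(r)$, and set
\[
c=\frac{\zeta^n}{f(\zeta)},\qquad
h_r(z)=\frac{z^n-cf(z)}{1-z/\zeta}.
\]
The numerator vanishes at $\zeta$, so
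$h_r=\zeta\,(c\,T_\zeta f-T_\zeta z^n)$. Here $T_\zeta f\in\MM$ by
Lemma~\ref{res}, and $T_\zeta z^n\in\pp_{n-1}$. Thus $h_r\in\MM$.

Since $f$ is transcendental, $r^{N+1}|c|=r^{n+N+1}/M(r)\to0$. In
particular, $h_r\to z^n$ pointwise. It remains to find a majorant. We may
assume that $r\ge2$ and $r^{N+1}|c|\le1$. Let $D=D(\zeta,r^{-N})$.

Outside $D$ the factor $|1-z/\zeta|^{-1}$ is at most $r^{N+1}$. Hence it
is at most $|2z|^{N+1}$ if $|z|\ge r/2$, while it is at most $2$ if
$|z|<r/2$. Therefore
\[
|h_r(z)|\le \big(2+|2z|^{N+1}\big)|z|^n+|f(z)|,\qquad z\notin D.
\]
On $\overline D$ we have $r/2\le|z|\le2r$, and $|cf(z)|\le2r^n$ by
\eqref{borel}. Estimating $h_r$ on $\partial D$ and using the maximum
principle, we get
\[
|h_r(z)|\le (2^n+2)\,r^{n+N+1}\le(2^n+2)\,|2z|^{n+N+1},\qquad z\in D.
\]
Thus $|h_r(z)|\le C(1+|z|)^{n+N+1}+|f(z)|$ in the whole plane, with $C$
independent of $r$. The right-hand side belongs to $L^p(W\,dm_2)$, because
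$\pp\subset\fw$. By dominated convergence $h_r\to z^n$ in $\fw$, and so
$z^n\in\MM$. This proves \eqref{step}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s3}

The Cauchy transform of a finite complex Borel measure $\nu$ on $\co$ is
\[
\CT_\nu(z)=\int_\co\frac{d\nu(\xi)}{z-\xi}.
\]
Treating $|z-\xi|<R$ and $|z-\xi|\ge R$ separately, we see that
$\int_{D(0,R)}|z-\xi|^{-1}dm_2(z)\le3\pi R$ for all $\xi$. By Fubini's
theorem, the integral defining $\CT_\nu$ converges absolutely almost
everywhere, and
\begin{equation}\label{ct}
\int_{D(0,R)}|\CT_\nu|\,dm_2\le3\pi R\,\|\nu\|,\qquad R>0.
\end{equation}

The next proposition takes the place of the Liouville-type theorem. Its
proof uses a cutoff along the level sets of a primitive of $h$, together
with the classical Phragm\'en--Lindel\"of factor $(z-a)^{-\eps}$.

\begin{proposition}\label{mass}
Let $\nu$ be a finite complex Borel measure on $\co$. If
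$h\,\CT_\nu\in L^1(\co,m_2)$ for some entire function $h\not\equiv0$, then
$\nu(\co)=0$.
\end{proposition}

\begin{proof}
Fix a smooth function $\eta$ with compact support in $D(0,1)$ such that
$0\le\eta\le1$ and $\eta=1$ on $D(0,1/2)$. Put $K=\max|\dbar\eta|$. We
first note that
\begin{equation}\label{green}
\pi\Big|\int_\co\psi\,d\nu\Big|\le\int_\co|\CT_\nu|\,|\dbar\psi|\,dm_2
\end{equation}
for every smooth $\psi$ tending to $0$ at infinity. For compactly
supported $\psi$ this follows from the Cauchy--Green formula
$\pi\psi(\xi)=\int\dbar\psi(z)(\xi-z)^{-1}dm_2(z)$ and Fubini's theorem.
In general, apply that case to $\psi(z)\eta(z/R)$ and let $R\to\infty$. By
\eqref{ct}, the term in which $\dbar$ falls on $\eta(z/R)$ contributes at
most $3\pi K\|\nu\|\sup_{|z|\ge R/2}|\psi(z)|$, which tends to $0$.

Let $H$ be the primitive of $h$ with $H(0)=0$. Fix $t>0$ and put
$U=\{|H|<t\}$. Since $H$ is not constant, there is a point $a$ with
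$|H(a)|>t$, and then $\delta=\operatorname{dist}(a,U)>0$. For every closed
path $\gamma$ in $U$, Cauchy's theorem gives
\[
\int_\gamma\frac{dz}{z-a}
=\int_\gamma\Big(\frac{H(z)}{H(a)}\Big)^m\frac{dz}{z-a},
\qquad m=1,2,\dots,
\]
and the right-hand side tends to $0$ as $m\to\infty$. So we can fix an
analytic branch of $\log(z-a)$ on $U$. For $0<\eps<1$ define
\[
\psi(z)=\eta\big(H(z)/t\big)\,e^{-\eps\log(z-a)}\quad\text{on }U,
\qquad \psi=0\quad\text{off }U.
\]
This function is smooth, since $\eta(H/t)$ vanishes outside a closed
subset of $\co$ contained in $U$. Moreover,
\[
|\psi(z)|\le\max(\delta,|z-a|)^{-\eps},\qquad
|\dbar\psi(z)|\le K\delta^{-\eps}\,|h(z)|/t.
\]
Thus \eqref{green} applies. Letting $\eps\to0$, we obtain by dominated
convergence
\[
\pi\Big|\int_\co\eta(H/t)\,d\nu\Big|
\le\frac Kt\int_\co|h\,\CT_\nu|\,dm_2 .
\]
As $t\to\infty$, the left-hand side tends to $\pi|\nu(\co)|$ and the
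right-hand side to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We verify \eqref{step}. The subspace $\MM$ is infinite-dimensional.
Otherwise $L$ would be nilpotent on $\MM$ by Lemma~\ref{res}, and $\MM$
would consist of polynomials. Hence $\MM$ contains a function
$f=z^{n+2}h$, where $h\not\equiv0$ is entire.

Let $\Psi$ be a continuous linear functional on $\fw$ vanishing on $\MM$.
By the Hahn--Banach theorem it suffices to show that $\Psi(z^n)=0$, and we
may write $\Psi(u)=\int u\,d\nu$ with $d\nu=gW\,dm_2$,
$g\in L^q(W\,dm_2)$, $1/p+1/q=1$. By H\"older's inequality the measure
$u\nu$ is finite for every $u\in\fw$, including $u=1$. For such $u$,
\[
\Psi(T_\zeta u)=u(\zeta)\,\CT_\nu(\zeta)-\CT_{u\nu}(\zeta)
\qquad\text{for almost every }\zeta.
\]
For $u=z^n$ and for $u=f$ we have $T_\zeta u\in\MM$, so the left-hand side
vanishes. Consequently,
\[
h\,\CT_{z^n\nu}=z^nh\,\CT_\nu=z^{-2}\,\CT_{f\nu}
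\qquad\text{almost everywhere.}
\]
By \eqref{ct}, the first expression is integrable over $D(0,1)$, and the
modulus of the last has integral $O(2^{-k})$ over the annulus
$2^k\le|z|<2^{k+1}$, $k\ge0$. Thus $h\,\CT_{z^n\nu}\in L^1(\co,m_2)$.
Proposition~\ref{mass}, applied to the measure $z^n\nu$, gives
$\Psi(z^n)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radial}]
We only need the well-known density of $\pp$. The Fej\'er means
$\sigma_mf$ of the Taylor series of $f\in\fw$ are polynomials. On each
circle $|z|=r$ they converge uniformly to $f$, and their $L^p$ norms on
that circle do not exceed the norm of $f$ there. Dominated convergence in
the variable $r$ now gives $\sigma_mf\to f$ in $\fw$.
\end{proof}

\begin{remark}
1. As with the original argument in \cite[Section~2]{abbh}, the particular
form of the measure $W\,dm_2$ plays no role. Both theorems hold, with the
same proofs, for the space of all entire functions in $L^p(\mu)$, provided
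that norm convergence implies locally uniform convergence. For $p=2$ this
is the setting used in \cite{av}.

2. Proposition~\ref{mass} is related to a theorem of Keldysh (see
\cite[Chapter~5]{go}): under a growth restriction, an infinite sum
$\sum c_k/(z-t_k)$ with $t_k\to\infty$, $\sum|c_k|<\infty$ and
$\sum c_k\ne0$ has infinitely many zeros. Eremenko and Zhang \cite{ez}
have recently obtained this conclusion without the growth restriction.
\end{remark}

\end{document}
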